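# Golodness and polyhedral products for triangulated manifolds beyond dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iriye and Kishimoto proved that a triangulated closed surface is Golod if and only if it is 1-neighborly, if and only if the fat wedge filtration of its real moment-angle complex is trivial. They later obtained the analogue for 3-manifolds, with tightness in place of neighborliness. We prove this equivalence for all orientable manifolds of dimension at most five, and for a large class of manifolds in every dimension. For arbitrary orientable $d$-manifolds we prove a $p$-local version for $p>d/2$, a bound independent of the number of vertices. Finally, for each prime $p$ we construct a complex which is tight over every ring but whose moment-angle complex is not a co-H-space at $p$.

## 1. Introduction

Let $K$ be a simplicial complex with vertex set $[m]$, and let $K_I$ be its full subcomplex on $I$. Vertex subsets $I,J$ are always nonempty. Rings are commutative, and homology is integral unless stated otherwise. A *$d$-manifold* $M$ means a triangulation of a closed connected topological manifold of dimension $d\ge2$. We write $M_0$ for $M$ minus a point.

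The complex $K$ is *$R$-Golod* if all products and higher Massey products in $\mathrm{Tor}^+_{R[v_1,\dots,v_m]}(R[K],R)$ are trivial. As in [IK1], *Golod* means $R$-Golod for every ring $R$.

The complex $K$ is *$R$-tight* if it is connected and $H_*(K_I;R)\to H_*(K;R)$ is injective for all $I$. We call it *universally tight* if it is $R$-tight for every $R$. It is *$k$-neighborly* if any $k+1$ vertices span a simplex.

For pointed CW complexes $\underline X=(X_1,\dots,X_m)$, let $\mathcal Z_K(C\underline X,\underline X)$ be the polyhedral product. The cases $X_i=S^1$ and $X_i=S^0$ are the moment-angle complex $\mathcal Z_K$ and the real moment-angle complex $\mathbb R\mathcal Z_K$. A superscript $i$ denotes the subspace of points with at most $i$ coordinates different from the basepoint. These subspaces form the *fat wedge filtration*.

By [IK2, Theorem 3.1], $\mathbb R\mathcal Z_K^i$ is obtained from $\mathbb R\mathcal Z_K^{i-1}$ by attaching cones along maps
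$$\varphi_{K_I}\colon K_I\to\mathbb R\mathcal Z_{K_I}^{i-1},\qquad |I|=i.$$
The filtration is *trivial* if all these maps are null-homotopic. In that case [IK2, Theorem 1.2] gives, for every $\underline X$,
$$\mathcal Z_K(C\underline X,\underline X)\simeq\bigvee_I\Sigma K_I\wedge\widehat X^I,\qquad \widehat X^I=\bigwedge_{i\in I}X_i. \tag{1}$$
In particular $\mathcal Z_K$ is then a suspension and $K$ is Golod [IK1, IK2].

### Previous results

* For surfaces, Golodness, 1-neighborliness and triviality of the filtration are equivalent [IK1]. General 2-dimensional complexes are treated in [IK3].
* For $\mathbb F$-orientable 3-manifolds, where $\mathbb F$ is a field, $\mathbb F$-Golodness, $\mathbb F$-tightness and triviality of the filtration are equivalent [IK4]. The proof uses the theorem that tight 3-manifolds are stacked [BDS2].
* Every $\mathbb F$-tight complex is $\mathbb F$-Golod, and the converse holds for $\mathbb F$-orientable manifolds [IK4, IK5]. Tight manifolds are characterized by the total Betti number of $\mathcal Z_M$ in [KSV]. These results are homological.
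* For $d\ge4$, triviality of the filtration was known for neighborly stacked manifolds [IK4] and for $\lceil d/2\rceil$-neighborly ones [IK2]. The former are spheres or connected sums of $S^{d-1}$-bundles over $S^1$. The latter are $(\lceil d/2\rceil-1)$-connected.
* At sufficiently large primes, depending on $K$, Golodness is equivalent to $\mathcal Z_K$ being a wedge of spheres [BG, Theorem 3.1]; see also [Sta, §7]. There is a complex, Golod over every field, for which $\mathcal Z_K$ is not a suspension [IY].

### New results

**Theorem A.** *Let $M$ be an orientable $d$-manifold. Suppose that $d\le5$, or that $\Sigma M_0$ is homotopy equivalent to a wedge of Moore spaces. Then the following are equivalent:*

1. *$M$ is Golod;*
2. *$M$ is universally tight;*
3. *the fat wedge filtration of $\mathbb R\mathcal Z_M$ is trivial;*
4. *$\mathcal Z_M$ is a co-H-space.*

Spheres count as Moore spaces. The condition on $\Sigma M_0$ does not involve the triangulation. It holds for all connected sums of products of spheres, with any number of factors. It also holds for all $(k-1)$-connected manifolds of dimension $2k$ or $2k+1$, where $k\ge2$.

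In dimension four a single field suffices, there is an explicit analogue of 1-neighborliness, and many non-orientable manifolds are covered.

**Theorem B.** *(a) For an orientable 4-manifold $M$, the conditions of Theorem A are also equivalent to each of the following:*

5. *$M$ is Golod over some field of characteristic $\ne2$;*
6. *$M$ is 1-neighborly, and for every vertex $v$ and every cycle $C$ which is a full subcomplex of $\mathrm{lk}(v)$, the complex $M_{V(C)\cup\{v\}}$ is a closed orientable surface.*

*(b) Let $M$ be a $d$-manifold with $d\le4$, orientable or not, such that $H_*(M_0)$ has no 2-torsion. Then $\mathbb F_2$-Golodness, $\mathbb F_2$-tightness, Golodness and triviality of the fat wedge filtration of $\mathbb R\mathcal Z_M$ are equivalent.*

A surface is $\mathbb F_2$-tight exactly when it is 1-neighborly [BDS1], so the case $d=2$ of (b) is the theorem of [IK1].

**Theorem C.** *Let $p$ be a prime with $p>d/2$.*

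*(a) Let $K$ be an $\mathbb F_p$-tight complex of dimension $d$ such that $H_*(K)$ has no $p$-torsion. Then each $\varphi_{K_I}$ becomes null-homotopic after localizing its target at $p$. Moreover, (1) holds $p$-locally for every $\underline X$, and each $\Sigma K_I$ is $p$-locally a wedge of spheres.*

*(b) For any orientable $d$-manifold $M$, the space $\mathcal Z_M$ is $p$-locally a wedge of spheres if and only if $M$ is $\mathbb F_p$-Golod and $H_*(M)$ has no $p$-torsion.*

The bound on $p$ does not involve $m$, although $\mathcal Z_K$ has dimension $m+d+1$. In (a), some bound is necessary at every prime.

**Theorem D.** *For every prime $p$ there is a universally tight complex $K$ with torsion-free homology such that $(\mathcal Z_K)_{(p)}$ is not a co-H-space.*

The complexes in Theorem D are not manifolds. We do not settle the integral equivalence for all orientable manifolds of dimension $\ge6$, or for all non-orientable manifolds of dimension $\ge4$.

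The main tool is Proposition 3.2, which maps any $\mathcal Z_K(C\underline X,\underline X)$ to $\bigvee_I\Sigma K\wedge\widehat X^I$. It is a space-level counterpart of the null-homotopy of $K_{I\sqcup J}\to K*K$ and the higher prism operators in [IK5]. No classification of tight triangulations is needed.

## 2. Tightness

Tightness over a nonzero ring passes to full subcomplexes and implies 1-neighborliness.

**Lemma 2.1.** *For connected $K$ the following are equivalent: (i) $K$ is universally tight; (ii) $K$ is $\mathbb Z/n$-tight for all $n\ge2$; (iii) each $H_*(K_I)\to H_*(K)$ is split injective.*

*Proof.* Clearly (i) implies (ii). The natural universal coefficient sequence shows that (iii) implies (i).

Assume (ii), and put $A=H_k(K_I)$ and $B=H_k(K)$. The same sequence shows that $A/nA\to B/nB$ is injective for all $n$. Since $\bigcap_n nA=0$, the map $A\to B$ is injective, and its image is a pure subgroup. A pure subgroup of a finitely generated abelian group is a summand. ∎

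Let $K$ be 1-neighborly, let $v\notin I$, and put $L_I=\mathrm{lk}_K(v)_I$. Then $K_{I\cup v}$ is $K_I$ with a cone attached on $L_I$. So there is a long exact sequence
$$\cdots\to\tilde H_k(L_I)\to\tilde H_k(K_I)\to\tilde H_k(K_{I\cup v})\to\tilde H_{k-1}(L_I)\to\cdots. \tag{2}$$
The group $\tilde H_0(L_I)$ is free. Adding vertices one at a time therefore shows:
$$\text{if $K$ is $\mathbb Z$-tight, then $H_1(K)$ is free.} \tag{3}$$

For fields, the next lemma is proved in [IK4].

**Lemma 2.2.** *Let $R$ be a field or $\mathbb Z/n$, and let $M$ be an $R$-orientable $d$-manifold. If all products in $\mathrm{Tor}^+(R[M],R)\cong\tilde H^*(\mathcal Z_M;R)$ vanish, then $M$ is $R$-tight.*

*Proof.* Use coefficients in $R$. Let $[m]=I\sqcup J$, and let $\iota\colon M\to M_I*M_J$ be the inclusion. By [BBP], the product of $a\in\tilde H^*(M_I)$ and $b\in\tilde H^*(M_J)$ in the Tor algebra is $\pm\iota^*(a*b)$.

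The open sets $U=M\setminus M_J$ and $V=M\setminus M_I$ cover $M$ and deformation retract onto $M_I$ and $M_J$. Compare this cover with the corresponding cover of the join. By naturality, $\pm\iota^*(a*b)$ is the Mayer–Vietoris coboundary of $a\smile b\in H^*(U\cap V)$. This coboundary is also zero when $a$ or $b$ is a constant class. Hence it vanishes for all $a\in H^k(U)$ and $b\in H^{d-k-1}(V)$.

Up to sign, this coboundary is the image in $H^d(M)$ of $\delta a\smile b$, where
$$\delta a\in H^{k+1}(M,U)\cong H^{k+1}(V,U\cap V).$$
Thus every $b$ vanishes on the image of $\delta a$ under the Lefschetz duality isomorphism $H^{k+1}(M,U)\cong H_{d-k-1}(V)$.

The functor $\mathrm{Hom}_R(-,R)$ is exact and detects nonzero modules. In particular, cohomology is the $R$-dual of homology, and we conclude that $\delta a=0$. So $H^*(M)\to H^*(M_I)$ is onto, and therefore $H_*(M_I)\to H_*(M)$ is injective. ∎

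**Lemma 2.3.** *Suppose that $K$ is $\mathbb F_p$-tight and $H_*(K)$ has no $p$-torsion. Then no $H_*(K_I)$ has $p$-torsion, and $H^*(K;\mathbb Z_{(p)})\to H^*(K_I;\mathbb Z_{(p)})$ is onto. In particular $K$ is $\mathbb Q$-tight.*

*Proof.* The composite $H^*(K;\mathbb Z_{(p)})\to H^*(K;\mathbb F_p)\to H^*(K_I;\mathbb F_p)$ is onto. Hence reduction mod $p$ is onto for $K_I$, which excludes $p$-torsion. Nakayama's lemma gives the surjectivity. ∎

## 3. A map to a wedge

Put
$$C(K)=\{t\in[0,1]^m:\{i:t_i>0\}\in K\},\qquad S(K)=C(K)/\{t:\max_i t_i=1\}.$$
The space $C(K)$ is a cone, and its base $\{\max t_i=1\}$ is homeomorphic to $K$. So $S(K)$ is a model of $\Sigma K$. Extension by zero gives the suspended inclusion $j_I\colon S(K_I)\to S(K)$.

We use reduced cones $CX=[0,1]\wedge X$, where $1$ is the basepoint of $[0,1]$. Then $Z=\mathcal Z_K(C\underline X,\underline X)$ consists of the points $[t,x]=([t_i,x_i])_i$ with $t\in C(K)$ and $x\in\prod X_i$. Define
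$$A_I=S(K_I)\wedge\widehat X^I,\qquad q_I\colon Z\to A_I,\quad q_I[t,x]=[t_I]\wedge x_I.$$
The following is the homological form of the splitting in [BBCG1].

**Lemma 3.1.** *The maps $q_I$ induce isomorphisms $\tilde H_*(Z^i)\cong\bigoplus_{|I|\le i}\tilde H_*(A_I)$.*

*Proof.* The maps $q_I$ with $|I|=i$ are constant on $Z^{i-1}$. They identify $Z^i/Z^{i-1}$ with $\bigvee_{|I|=i}A_I$ [IK2, Theorem 4.1].

Assume the claim for $i-1$. All $q_I$ are defined on $Z^i$, so $\tilde H_*(Z^{i-1})\to\tilde H_*(Z^i)$ is injective. The homology sequence of the pair is therefore short exact, and the five lemma proves the claim for $i$. ∎

**Proposition 3.2.** *For every $K$ and $\underline X$ there is a map*
$$\theta\colon Z\to\bigvee_I S(K)\wedge\widehat X^I$$
*whose projection to the $I$-th summand is homotopic to $(j_I\wedge1)\circ q_I$ for every $I$.*

*Proof.* Let $\tilde Z$ be the polyhedral product formed with the unreduced cones $([0,1]\times X_i)/(\{1\}\times X_i)$. The natural map $\tilde Z\to Z$ is induced by homotopy equivalences of pairs, so it is a homotopy equivalence. It suffices to work on $\tilde Z$.

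A point $[t,x]\in\tilde Z$ determines $t$, and it determines $x_i$ unless $t_i=1$. If some $t_i=1$, then $[t]$ is the basepoint of $S(K)$. Hence
$$\Theta\colon\tilde Z\to S(K)\wedge\Big(\prod_iX_i\Big)_+,\qquad[t,x]\mapsto[t]\wedge x$$
is well defined and continuous.

Since $S(K)$ is a suspension, there is a pointed map $\psi\colon S(K)\to\bigvee_IS(K)$ all of whose projections are homotopic to the identity. Define $\theta$ to be $(\psi\wedge1)\circ\Theta$, followed on the $I$-th summand by the projection $(\prod X_i)_+\to\widehat X^I$. The $I$-th projection of $\theta$ is homotopic to $[t,x]\mapsto[t]\wedge x_I$.

For $s\in[0,1]$, let $t^{(s)}\in C(K)$ be obtained from $t$ by multiplying the coordinates outside $I$ by $s$. Consider the homotopy
$$[t,x]\mapsto[t^{(s)}]\wedge x_I.$$
It is well defined, because it uses $x_i$ only for $i\in I$, and for these indices $t^{(s)}_i=t_i$. At $s=1$ it is the map above, and at $s=0$ it is $(j_I\wedge1)q_I$. ∎

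If $K$ is 1-neighborly, the following spaces are simply connected:

* each $A_I$, because $K_I$ is connected;
* $Z$, because it contains the 2-skeleton of the contractible complex $\prod CX_i$;
* each $\mathbb R\mathcal Z_K^i$, because it is built from a point by attaching cones on connected spaces.

**Proof of Theorem C.** (a) For odd $j$, the fundamental class $S^j_{(p)}\to K(\mathbb Z_{(p)},j)$ is an equivalence if $j=1$. If $j\ge3$, it is $(j+2p-3)$-connected by Serre's theorem. So on a complex of dimension at most $2p$, every $\mathbb Z_{(p)}$-cohomology class of odd degree is induced by a map to a $p$-local sphere.

Both $K$ and $\Sigma K$ have dimension at most $2p$. Apply the observation to $\Sigma K$ for its odd-degree classes. For its even-degree classes, apply it to $K$ and suspend. Thus every homogeneous class in $\tilde H^*(S(K);\mathbb Z_{(p)})$ is induced by a map to a $p$-local sphere.

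By Lemma 2.3, $\tilde H^*(S(K_I);\mathbb Z_{(p)})$ is free, and a homogeneous basis extends to $S(K)$. Realize the extended classes by maps, and add these maps using the suspension coordinate. We obtain $\rho_I\colon S(K)\to T_I$, where $T_I$ is a wedge of simply connected $p$-local spheres, such that $\rho_Ij_I$ is a $p$-local equivalence.

By Lemma 3.1 and Proposition 3.2, both maps in
$$Z\xrightarrow{(\bigvee\rho_I\wedge1)\theta}\bigvee_IT_I\wedge\widehat X^I\xleftarrow{\bigvee\rho_Ij_I\wedge1}\bigvee_IA_I$$
are $\mathbb Z_{(p)}$-homology isomorphisms of simply connected spaces. This proves (1) at $p$.

Now take $X_i=S^0$. Restricting and projecting the left map gives a map $\mathbb R\mathcal Z_{K_J}\to\bigvee_{I\subsetneq J}T_I$. By Lemma 3.1 for $K_J$, its restriction to $\mathbb R\mathcal Z_{K_J}^{|J|-1}$ is a $p$-localization. Since $\varphi_{K_J}$ is null-homotopic in $\mathbb R\mathcal Z_{K_J}$, its composite with this localization is null-homotopic.

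(b) If $M$ is $\mathbb F_p$-Golod without $p$-torsion, apply Lemma 2.2 and (a). Conversely, suppose $\mathcal Z_M$ is $p$-locally a wedge of spheres. Then $H_*(M)$ has no $p$-torsion by Lemma 3.1. Also $M$ is $\mathbb F_p$-tight by Lemma 2.2, hence $\mathbb F_p$-Golod by [IK5]. ∎

## 4. Integral lifting

In Sections 4 and 5 we take $X_i=S^0$, so that $A_I=S(K_I)$.

**Lemma 4.1.** *Let $K$ be 1-neighborly. Let $g\colon\mathbb R\mathcal Z_{K_J}^{|J|-1}\to\bigvee_{I\subsetneq J}A_I$ have projections homotopic to the $q_I$. Then $g$ is a homotopy equivalence. If $g$ extends over $\mathbb R\mathcal Z_{K_J}$, then $\varphi_{K_J}$ is null-homotopic.*

*Proof.* By Lemma 3.1, $g$ is a homology isomorphism of simply connected CW complexes. If it extends, then $g\varphi_{K_J}$ is null-homotopic. ∎

The maps $j_I$ need not have left homotopy inverses for a tight manifold. For example, $S^3\to\Sigma\mathbb CP^2$ occurs for the 9-vertex $\mathbb CP^2$. We therefore first compress $\theta$ into a smaller wedge. As in the proof of the neighborly criterion in [IK2], we use the fibre of the inclusion of a wedge into a product.

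Let $f_I\colon Y_I\to B$ be a finite family of pointed maps of simply connected CW complexes. Let $E$ be the homotopy pullback of
$$\prod_IY_I\longrightarrow\prod_IB\longleftarrow\bigvee_IB.$$
Let $c\colon\bigvee_IY_I\to E$ be the canonical map, and let $G$ be its homotopy fibre. We write $\eta$ for the Hopf map and its suspensions.

**Lemma 4.2.** *Suppose that every $f_I$ is $n$-connected, where $n\ge2$.*

*(a) The space $G$ is $n$-connected.*

*(b) Suppose that $n=4$ and that $\ker(\pi_4Y_I\to\pi_4B)\subset\pi_3(Y_I)\circ\eta$ for all $I$. Then the image of $\pi_5G\to\pi_5(\bigvee Y_I)$ lies in $\pi_4(\bigvee Y_I)\circ\eta$.*

*Proof.* Let $F_Y$ and $F_B$ be the homotopy fibres of $\bigvee Y_I\to\prod Y_I$ and $\bigvee B\to\prod B$. Then $G$ is the homotopy fibre of $F_Y\to F_B$, and $G\to\bigvee Y_I$ factors through $F_Y$.

Order the index set. Porter's theorem [P] gives an equivalence, natural up to homotopy,
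$$F_Y\simeq\bigvee_{r\ge2}\ \bigvee_{I_1<\dots<I_r}\big(\Sigma\,\Omega Y_{I_1}\wedge\dots\wedge\Omega Y_{I_r}\big)^{\vee(r-1)}.$$

Regard the $f_I$ as inclusions. The loop spaces are connected, and the pairs $(\Omega B,\Omega Y_I)$ are $(n-1)$-connected. By the Künneth theorem, $H_k(F_B,F_Y)=0$ for $k\le n+1$. Both spaces are simply connected, so the pair is $(n+1)$-connected. This proves (a).

Now let $n=4$. Only the summands with $r=2$ contribute to $\pi_6(F_B,F_Y)\cong H_6(F_B,F_Y)$. This group is generated by the images of the groups
$$H_4(\Omega B,\Omega Y_I)\otimes H_1(\Omega Y_J),\qquad I\ne J.$$
The Hurewicz maps onto both tensor factors are surjective. So, up to the order of the smash factors, the group is generated by the classes $\Sigma(x\wedge y)$ with $x\in\pi_4(\Omega B,\Omega Y_I)$ and $y\in\pi_1(\Omega Y_J)$.

Taking adjoints in the hypothesis gives $\partial x=\gamma\circ\eta$ for some $\gamma\in\pi_2(\Omega Y_I)$. Hence the boundary of $\Sigma(x\wedge y)$ is $\Sigma(\gamma\wedge y)\circ\eta$. Composition with $\eta$ is a homomorphism $\pi_4\to\pi_5$. Therefore the kernel of $\pi_5F_Y\to\pi_5F_B$ lies in $\pi_4(F_Y)\circ\eta$, which proves (b). ∎

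We apply this with $B=S(M)$ and with factorizations of $j_I$ as
$$A_I\xrightarrow{u_I}Y_I\xrightarrow{f_I}B,\qquad\text{where $u_I$ has a left homotopy inverse $r_I$.} \tag{4}$$
For $I=[m]$ we always take $Y_I=B$ and identity maps. By Proposition 3.2, the maps $(u_Iq_I)_I$ and $\theta$ become homotopic in $\prod_I B$. They therefore define a map
$$h\colon\mathbb R\mathcal Z_M\to E.$$
If $g'$ is a lift of $h$ through $c$, up to homotopy, on some subcomplex, then $(\bigvee r_I)g'$ has projections homotopic to the $q_I$ on that subcomplex.

Write $M-v$ for $M_{[m]\setminus\{v\}}$. It is a deformation retract of the complement of the point $v$, so $M-v\simeq M_0$.

**Theorem 4.3.** *Let $M$ be a $d$-manifold, orientable or not. Suppose that every $M-v$ is universally tight and that $\Sigma M_0$ is homotopy equivalent to a wedge of Moore spaces. Then the fat wedge filtration of $\mathbb R\mathcal Z_M$ is trivial.*

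*Proof.* Any two vertices lie in some $M-v$, so $M$ is 1-neighborly. For $I\ne[m]$ choose $v\notin I$. Put $Y_I=S(M-v)$, and let $u_I$ and $f_I$ be the inclusions. Since $H_k(M,M-v)=0$ for $k<d$, the map $f_I$ is $d$-connected.

By Lemma 2.1, $u_I$ has a left inverse in homology. The space $Y_I$ is a wedge of simply connected Moore spaces, and every homomorphism of abelian groups is realized by a map of Moore spaces. So this left inverse is realized by a map from $Y_I$ to a wedge of Moore spaces with the homology of $A_I$. Its restriction to $A_I$ is a homotopy equivalence by Whitehead's theorem. Thus $u_I$ has a left homotopy inverse, and we have (4).

By Lemma 4.2(a), $G$ is $d$-connected. Since $\dim\mathbb R\mathcal Z_M=d+1$, the map $h$ lifts through $c$. We obtain a map $\mathbb R\mathcal Z_M\to\bigvee_IA_I$ with projections homotopic to the $q_I$. For each $J$, restrict it to $\mathbb R\mathcal Z_{M_J}$, project to $\bigvee_{I\subsetneq J}A_I$, and apply Lemma 4.1. ∎

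## 5. Dimensions at most five

**Lemma 5.1.** *Let $N$ be a connected finite complex such that $H_1(N)$, $H_3(N)$ and $H_4(N)$ are free and $H_k(N)=0$ for $k\ge5$. Then*
$$\Sigma N\simeq D\cup\bigcup_je^5_j,$$
*where:*

* *$D$ is a wedge of simply connected Moore spaces and has dimension at most 4;*
* *$D\to\Sigma N$ is an isomorphism on $H_k$ for $k\le4$;*
* *$e_j^5$ is attached by $\gamma_j\circ\eta$ for some $\gamma_j\in\pi_3D$.*

*If $Sq^2$ vanishes on $H^2(N;\mathbb F_2)$, then $\Sigma N$ is homotopy equivalent to a wedge of Moore spaces.*

*Proof.* Represent a basis of $H^1(N)$ by maps to $S^1$ and add their suspensions. This gives a map from $\Sigma N$ to a wedge $T$ of 2-spheres which is an isomorphism on $H_2$. By the Hurewicz theorem there is also a map $T\to\Sigma N$ which is an isomorphism on $H_2$. Its mapping cone $B'$ is 2-connected. The sum $\Sigma N\to T\vee B'$ is a homology isomorphism, hence a homotopy equivalence.

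Give $B'$ a minimal cell structure [H, Proposition 4C.1]. Apart from the basepoint, its cells have dimensions 3, 4 and 5. Its 4-skeleton $D'$ is a wedge of Moore spaces. Since $H_4(B')$ is free, the attaching maps of the 5-cells are zero in homology.

As $D'$ is 2-connected, Whitehead's sequence [W]
$$\pi_3D'\otimes\mathbb Z/2\xrightarrow{\ \circ\eta\ }\pi_4D'\longrightarrow H_4D'$$
is exact. So the attaching maps have the form $\gamma_j\circ\eta$ with $\gamma_j\in\pi_3D'$. Put $D=T\vee D'$.

For $u\in H^3(B';\mathbb F_2)=\mathrm{Hom}(\pi_3D',\mathbb F_2)$ we have $\langle Sq^2u,e_j^5\rangle=u(\gamma_j)$, because $Sq^2$ detects $\eta$. If $Sq^2$ vanishes, each $\gamma_j$ is divisible by 2. Then $\gamma_j\circ\eta=0$. ∎

**Proposition 5.2.** *If $d\le4$ and every $M-v$ is universally tight, then the fat wedge filtration of $\mathbb R\mathcal Z_M$ is trivial.*

*Proof.* Put $N=M-v$. By (3), $H_1(N)$ is free. Since $M_0$ is a noncompact connected manifold, $H_k(N;R)=0$ for all $k\ge4$ and all $R$. Hence $H_3(N)$ is free and $H^4(N;\mathbb F_2)=0$. Apply Lemma 5.1 and Theorem 4.3. ∎

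**Proposition 5.3.** *If $M$ is a universally tight orientable 5-manifold, then the fat wedge filtration of $\mathbb R\mathcal Z_M$ is trivial.*

*Proof.* By (3), $H_1(M)$ is free. By Poincaré duality, so are $H_3(M)\cong H^2(M)$, $H_4(M)\cong H^1(M)$ and $H^4(M)\cong H_1(M)$. The inclusion $M-v\to M$ is an isomorphism on $H_k$ for $k\le4$, and $H_5(M-v)=0$. So Lemma 5.1 applies to $M-v$.

*Case 1: $Sq^2$ vanishes on $H^3(M;\mathbb F_2)$.* Let $a\in H^2(M;\mathbb F_2)$ and $b\in H^1(M;\mathbb F_2)$. The class $b$ lifts to an integral class, so $Sq^1b=0$. The Cartan formula gives $a^2b=Sq^2(ab)=0$. As $b$ is arbitrary, duality gives $Sq^2a=a^2=0$. Lemma 5.1 and Theorem 4.3 finish this case.

*Case 2: $Sq^2$ is nonzero on $H^3(M;\mathbb F_2)$.* Since $H^4(M)$ is free, every class in $H^3(M;\mathbb F_2)$ lifts to an integral class. Thus $Sq^2\colon H^3(M)\to H^5(M;\mathbb F_2)$ is onto.

By Steenrod's classification theorem [Ste], the kernel of $[M,S^4]\to H^4(M)$ is isomorphic to the cokernel of this map, so it is zero. If $\pi\colon M\to S^5$ is a map of degree one, it follows that
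$$\eta\circ\pi\colon M\to S^4\quad\text{is null-homotopic.} \tag{5}$$

*Step 1: construction of (4).* For $I\neq[m]$ choose $v\notin I$. Write $B_I=S(M-v)\simeq D\cup\bigcup e_j^5$ as in Lemma 5.1. By Lemma 2.1,
$$H_k(B_I)=H_k(A_I)\oplus C_k\qquad(k=2,3,4)$$
for some subgroups $C_k$. Let $N_I$ be the wedge of the Moore spaces with homology $C_k$ in degree $k$. Realize the inclusions of the $C_k$ by a map $N_I\to D\to B_I$, and put $Y_I=A_I\vee N_I$.

The map $Y_I\to B_I$ is an isomorphism on $H_k$ for $k\le4$, so it is 4-connected. Let $f_I$ be its composite with the 5-connected inclusion $B_I\to B$. The inclusion $u_I\colon A_I\to Y_I$ has a left inverse, so we have (4).

*Step 2: the hypothesis of Lemma 4.2(b).* Since $\dim D\le4$, the map $D\to B_I$ lifts to a map $\ell\colon D\to Y_I$. This lift is an isomorphism on $H_k$ for $k\le4$.

Using mapping cylinders, regard $D\subset Y_I\subset B_I$. Then $H_4(Y_I,D)=0$, so $H_5(B_I,D)\to H_5(B_I,Y_I)$ is onto. By the Hurewicz theorem, $\pi_5(B_I,D)\to\pi_5(B_I,Y_I)$ is onto. Hence the kernel of $\pi_4Y_I\to\pi_4B_I\cong\pi_4B$ is generated by the classes $\ell\gamma_j\circ\eta$. It therefore lies in the subgroup $\pi_3(Y_I)\circ\eta$.

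*Step 3: proper subsets.* The fibre $G$ is 4-connected and $\dim\mathbb R\mathcal Z_M=6$. So the only obstruction to lifting $h$ on $\mathbb R\mathcal Z_M^{m-1}$ lies in $H^6(\mathbb R\mathcal Z_M^{m-1};\pi_5G)$.

For $I\ne[m]$, tightness shows that $H_5(M_I)=0$ and that $H_4(M_I)$ is free. By Lemma 3.1 and the universal coefficient theorem, the obstruction group is zero. Let
$$g'\colon\mathbb R\mathcal Z_M^{m-1}\to\bigvee_IY_I$$
be a lift. For $J\ne[m]$ we have $\mathbb R\mathcal Z_{M_J}\subset\mathbb R\mathcal Z_M^{m-1}$, so $\varphi_{M_J}$ is null-homotopic by Lemma 4.1.

*Step 4: the last attaching map.* Lemma 4.1 with $J=[m]$ shows that $g'$ has a left homotopy inverse. It thus suffices to show that $g'\varphi_M$ is null-homotopic.

We have $cg'\varphi_M\simeq h\varphi_M\simeq *$, because $h$ is defined on all of $\mathbb R\mathcal Z_M$. So $g'\varphi_M$ lifts to a map $M\to G$. Since $G$ is 4-connected, the Hopf–Whitney theorem gives $[M,G]\cong H^5(M;\pi_5G)\cong\pi_5G$. Hence this lift factors through $\pi$ up to homotopy.

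By Lemma 4.2(b), $g'\varphi_M\simeq\gamma\circ\eta\circ\pi$ for some $\gamma\in\pi_4(\bigvee Y_I)$. This map is null-homotopic by (5). ∎

**Proof of Theorem A.** Condition 3 implies conditions 1 and 4, as recalled in the introduction. Each of conditions 1 and 4 makes all products in $\tilde H^*(\mathcal Z_M;\mathbb Z/n)$ vanish for every $n$. So each implies condition 2, by Lemmas 2.2 and 2.1. Condition 2 implies condition 3 by Theorem 4.3 and Propositions 5.2 and 5.3. ∎

**Lemma 5.4.** *If $d\le4$, every $\mathbb Q$-tight full subcomplex $K$ of a $d$-manifold $M$ is universally tight.*

*Proof.* Each vertex link of $M$ is a homology sphere of dimension at most 3. By Alexander duality, its subcomplexes have torsion-free homology. This applies to the complexes $L_I$ in (2).

Suppose inductively that $H_*(K_I)$ is free. The map $\tilde H_*(L_I)\to\tilde H_*(K_I)$ is rationally zero by $\mathbb Q$-tightness, so it is zero. Thus (2) breaks into short exact sequences with free quotients. Consequently $H_*(K_{I\cup v})$ is free and contains $H_*(K_I)$ as a summand. Now apply Lemma 2.1. ∎

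**Proof of Theorem B.** (a) Clearly condition 1 implies condition 5.

Assume condition 5 for a field $\mathbb F$. Then $M$ is $\mathbb F$-tight by Lemma 2.2. We use [BDS1, Theorem 3.5]: if $C$ is an induced cycle in the link of a vertex $v$ of an $\mathbb F$-tight complex, then the full subcomplex $S$ on $V(C)\cup\{v\}$ is a neighborly closed surface. By tightness and (2), the map $H_2(S;\mathbb F)\to H_1(C;\mathbb F)$ is onto. Since $\operatorname{char}\mathbb F\ne2$, the surface $S$ is orientable. This proves condition 6.

Assume condition 6. All $M_I$ are connected, so $H_0(M_I)\to H_0(M)$ is injective. Splitting cycles along chords shows that $H_1(L_I)$ is generated by cycles $C$ which are full subcomplexes. For such a $C$, the fundamental cycle of the surface $M_{V(C)\cup v}$ is $\pm v*C$ plus a chain in $M_{V(C)}$. So $C$ bounds in $M_I$. By (2), $H_1(M_I)\to H_1(M)$ is injective for all $I$.

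Now use rational coefficients, and let $[m]=I\sqcup J$. The map $H_k(M_I)\to H_k(M)$ is injective if and only if $H_{k+1}(M)\to H_{k+1}(M,M_I)$ is onto. By duality, this holds if and only if $H^{3-k}(M)\to H^{3-k}(M_J)$ is onto. So the cases $k=2,3$ follow from the cases $k=1,0$. The case $k=4$ is automatic. Thus $M$ is $\mathbb Q$-tight, and Lemma 5.4 gives condition 2.

(b) Triviality of the filtration implies Golodness, and hence $\mathbb F_2$-Golodness. This implies $\mathbb F_2$-tightness by Lemma 2.2.

Suppose $M$ is $\mathbb F_2$-tight. Then each $M-v\simeq M_0$ is $\mathbb Q$-tight by Lemma 2.3, and so universally tight by Lemma 5.4. Proposition 5.2 shows that the filtration is trivial. ∎

**Remark 5.5.** In dimension five, "Golod" in Theorem A cannot be replaced by "Golod over some field", as it can in dimensions two and three. Kühnel and Lutz [KL] found an $\mathbb F_2$-tight 13-vertex triangulation $M$ of the orientable rational homology 5-sphere $SU(3)/SO(3)$. It is $\mathbb F_2$-Golod by [IK5]. The boundary of a minimal non-face is a full subcomplex and a sphere of dimension less than 5. So $M$ is not $\mathbb Q$-tight, and its filtration is not trivial.

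## 6. Tight complexes which do not split

We first realize any positive-degree stable homotopy class by an inclusion of tight complexes. The construction uses the iterated simplicial wedge; see [BBCG2].

**Lemma 6.1.** *Let $0\ne\xi\in\pi_r^s$ with $r>0$. There are universally tight complexes $P\subset Q$ on the same vertex set, with torsion-free homology, such that:*

*(i) the map $\tilde H_*(P_U)\to\tilde H_*(Q_U)$ is zero for every nonempty vertex subset $U$;*

*(ii) some composite $S^{e+r}\to P\subset Q\to S^e$ represents $\pm\xi$.*

*Proof.* Represent $\xi$ by a simplicial map $f\colon X\to\partial\Delta^{b+1}$, where $b\ge3$ and $X$ triangulates $S^{b+r}$. Let $V$ be the vertex set of $X$, and put $n=|V|$. Define
$$Y=\{\sigma\subset V:f(\sigma)\in\partial\Delta^{b+1}\}\supset X.$$
Since $f$ is essential, it is onto on vertices. Any section $s$ on vertices is a simplicial map $\partial\Delta^{b+1}\to Y$, and $sf$ is contiguous to the identity of $Y$. Thus $f\colon Y\to\partial\Delta^{b+1}$ is a homotopy equivalence, and $X\subset Y$ represents $\xi$.

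Put $V'=V\times\{0,\dots,n\}$. For $L=X$ or $Y$, define
$$L'=\big\{\sigma\subset V':\{v:\{v\}\times\{0,\dots,n\}\subset\sigma\}\in L\big\}.$$
The map $t\mapsto(\min_jt_j,\ t_1-t_0,\dots,t_n-t_0)$ is a positively homogeneous homeomorphism $\mathbb R_{\ge0}^{n+1}\to\mathbb R_{\ge0}\times\mathbb R^n$. Applied over each $v\in V$, it identifies the infinite cone on $L'$ with the product of $\mathbb R^{n^2}$ and the infinite cone on $L$. Hence $L'\cong L*S^{n^2-1}$, compatibly with $X\subset Y$. So, with $e=n^2+b$, the inclusion
$$S^{e+r}\cong X'\subset Y'\simeq S^e$$
represents $\pm\xi$.

Let $\emptyset\ne U\subsetneq V'$. If $U$ meets some fibre $\{v\}\times\{0,\dots,n\}$ in a nonempty proper subset, then $L'_U$ is a cone. Otherwise $|U|\le n^2-1$. In both cases, for all $R$,
$$\tilde H_j(L'_U;R)=0\qquad\text{for }j\ge n^2. \tag{6}$$

For $k\in\{n^2,n^2+1\}$, let $T$ be the union of $L'$ with the $k$-skeleton of the full simplex $\Delta$ on $V'$. For every nonempty $U\subset V'$, with any coefficients,
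$$\tilde H_j(T_U)=\begin{cases}0&j<k,\\ Z_k(\Delta_U)/B_k(L'_U)&j=k,\\ H_j(L'_U)&j>k,\end{cases}$$
where $Z_k$ and $B_k$ denote cycles and boundaries.

Let $U$ be proper. By (6), only the degree $j=k$ can contribute. A $k$-cycle supported on $U$ which bounds in $L'$ is a cycle of $L'_U$, and by (6) it bounds in $L'_U$. Hence $T$ is universally tight.

With any coefficients, the reduced homology of $T$ lies in degree $k$ and in one further degree, which is at least $k+2$. So $H_*(T)$ is torsion-free.

Let $P$ be the complex $T$ for $(L,k)=(X,n^2)$, and let $Q$ be the complex $T$ for $(L,k)=(Y,n^2+1)$. The reduced homology of $P$ lies in degrees $n^2$ and $e+r$. That of $Q$ lies in degrees $n^2+1$ and $e$. These four degrees are distinct, so $P\subset Q$ is zero in reduced homology. Tightness of $Q$ then gives (i).

The equivalence $Y'\to S^e$ extends over $Q$, because the added cells have dimension less than $e$. This gives (ii). ∎

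We now use a union of joins to hide an essential map from homology, in the spirit of [IY].

**Proof of Theorem D.** Choose stable classes $\xi_1,\xi_2$ of positive degree whose product is nonzero at $p$. For $p=2$ take $\eta$ and $\eta$. For odd $p$ take $\alpha_1$ and $\beta_1$; see [T] and [R, §4.4].

Let $P_i\subset Q_i$ be given by Lemma 6.1 for $\xi_i$, on disjoint vertex sets $V_1$ and $V_2$. Put
$$K=Q_1\cup(P_1*P_2)\cup Q_2.$$

*The complex $K$ is universally tight.* Let $U=U_1\sqcup U_2$ with $\emptyset\ne U_i\subset V_i$. Write $\bar P_i=(P_i)_{U_i}$ and $\bar Q_i=(Q_i)_{U_i}$. The inclusions $\bar P_i\to\bar P_1*\bar P_2$ are null-homotopic. Together with Lemma 6.1(i), this gives short exact sequences, natural in $U$:
$$0\to\tilde H_*(\bar Q_i)\to H_*(\bar Q_i,\bar P_i)\to\tilde H_{*-1}(\bar P_i)\to0,$$
$$0\to\tilde H_*(\bar P_1*\bar P_2)\to\tilde H_*(K_U)\to\bigoplus_{i=1}^2H_*(\bar Q_i,\bar P_i)\to0.$$
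The homology of $\bar P_i$ and $\bar Q_i$ is free. The reduced homology of the join is the shifted tensor product of the reduced homologies of its factors. So all groups in these sequences are free.

The property of being injective with free cokernel is preserved by tensor products of maps of free groups. By the snake lemma it is also preserved by extensions. Comparing the sequences for $U$ and for $V_1\sqcup V_2$ therefore shows that $H_*(K_U)\to H_*(K)$ is split injective.

If instead $U\subset V_i$, then $K_U=(Q_i)_U$. The composite $\tilde H_*(K_U)\to\tilde H_*(K)\to H_*(Q_i,P_i)$ is split injective, by tightness of $Q_i$ and the first sequence. So its first map is split injective. By Lemma 2.1, $K$ is universally tight, and we have seen that $H_*(K)$ is free.

*The space $\mathcal Z_K$ is not a co-H-space at $p$.* Let $\iota\colon K\to K_{V_1}*K_{V_2}=Q_1*Q_2$ be the inclusion. Use the notation of Section 3 with all $X_i=S^1$. There is an identification $S(Q_1)\wedge S(Q_2)=S(Q_1*Q_2)$. If $\bar\Delta\colon\mathcal Z_K\to\mathcal Z_K\wedge\mathcal Z_K$ is the reduced diagonal, the formula for $q_I$ gives
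$$(q_{V_1}\wedge q_{V_2})\circ\bar\Delta=(S(\iota)\wedge1)\circ q_{V_1\sqcup V_2},$$
up to reordering smash factors.

By Lemma 3.1, $q_{V_1\sqcup V_2}$ has a stable right inverse. The reduced diagonal of a co-H-space is null-homotopic. So if $(\mathcal Z_K)_{(p)}$ were a co-H-space, then $\iota$ would be stably null-homotopic at $p$.

However, Lemma 6.1(ii) gives a composite
$$S^{e_1+r_1}*S^{e_2+r_2}\to P_1*P_2\subset K\xrightarrow{\ \iota\ }Q_1*Q_2\to S^{e_1}*S^{e_2}$$
which represents $\pm\xi_1\xi_2$. This class is nonzero at $p$, a contradiction. ∎
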